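\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Int}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{\mathscr S}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\begin{center}
{\LARGE\bf A Simple Isomorphism Test for\\[1mm]
Coprime Cyclic Extensions of Abelian Groups}\vspace{4mm}

Claude. Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\bf Abstract.}
Deciding whether two finite groups are isomorphic in less time than it takes to list
their elements is known to be possible only in special cases. Le Gall treated the
black-box groups that are extensions of an abelian group by a cyclic group of coprime
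order. His deterministic algorithm runs in time $(\sqrt n+\gamma)^{1+o(1)}$, where $n$
is the order of the groups and $\gamma$ is the order of the cyclic part. In this paper
we give a short and elementary proof of this theorem. The cyclic part is read off from
commutators of the generators, and the isomorphism is written down as an explicit sum.
A few more lines remove $\gamma$ from the bound, giving running time
$\sqrt n\,(\log n)^{O(1)}$ on the whole class.
\end{quotation}

\section{Introduction}

In the group isomorphism problem we are given two finite groups and must decide whether
there is a bijection between them that respects the product. Its complexity depends
heavily on how the groups are presented. For multiplication tables of groups of order
$n$, the classical bound is $n^{\log n+O(1)}$ \cite{Miller}. Polynomial-time algorithms
were found for several families of extensions of abelian groups by Le Gall \cite{LG09},
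Qiao, Sarma and Tang \cite{QST}, Babai and Qiao \cite{BQ} and Skresanov
\cite{Skr1,Skr2}, and a polynomial-time algorithm for all groups has recently been
announced by Qiao and Zhang (see the account in \cite{ZWZ}).

A different question is what can be done in sublinear time, when the groups are given as
black boxes. The algorithm of Buchmann and Schmidt \cite{BS} handles abelian groups in
time $\sqrt n\,(\log n)^{O(1)}$. Le Gall \cite{LG09} considered the following larger
class.

\begin{definition}
A decomposition of a finite group $G$ is a pair $(A,y)$, where $A$ is an abelian normal
subgroup of $G$ and $y\in G$ is an element of order coprime with $\abs A$, such that
$G=A\gen y$. The class $\Sp$ consists of the groups that have a decomposition.
\end{definition}

\begin{definition}
For $G$ in $\Sp$, let $\gamma(G)$ be the least value of $\abs y$ over all decompositions
$(A,y)$ of $G$. A decomposition is standard if $\abs y=\gamma(G)$.
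\end{definition}

The main theorem of \cite{LG09} states that isomorphism in $\Sp$ can be decided, and an
isomorphism constructed, deterministically in time $(\sqrt n+\gamma)^{1+o(1)}$, where
$n=\min(\abs G,\abs H)$ and $\gamma=\min(\gamma(G),\gamma(H))$. Our purpose is to give a
simpler proof. It yields the following stronger statement.

\begin{theorem}\label{thm:main}
Let $G$ and $H$ be black-box groups in the class $\Sp$, and let $n=\min(\abs G,\abs H)$.
One can decide deterministically in time $\sqrt n\,(\log n)^{O(1)}$ whether $G\cong H$,
and construct an isomorphism from $G$ to $H$ within the same time when there is one.
\end{theorem}

The parameter $\gamma$ can be as large as $n/3$, as the nonabelian groups
$\Int_3\rtimes\Int_{2^j}$ show, and the bound of \cite{LG09} is then $n^{1+o(1)}$. To our
knowledge a deterministic square-root bound for the whole class has not been stated
before.

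As in \cite{LG09}, we first find standard decompositions and then compare the two
actions of the cyclic group. What changes is how these two tasks are carried out.
In \cite{LG09} a standard decomposition is found by trying every candidate for
$\gamma(G)$ with a procedure that may fail, and comparing the subgroups produced. In
Section~\ref{sec:dec} we show that the order of a commutator tells directly whether a
prime divides $\gamma(G)$, so there is nothing to guess. The comparison of the actions
in \cite{LG09} uses Ranum's description of the automorphism group of an abelian group,
then Hall's conjugacy theorem to show that a conjugating automorphism exists, and then a
system of linear Diophantine equations to find it. In Section~\ref{sec:conj} we use none
of these: the single formula (\ref{eq:avg}) both proves that the automorphism exists and
computes it. Section~\ref{sec:alg} puts the two parts together. The only results we
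import are two standard algorithms, for a basis of an abelian group and for the rational
canonical form of a matrix. Both tasks are also subroutines in \cite{LG09}.\vspace{2mm}

\noindent{\bf Remark.}
Several ingredients have earlier sources. Standard decompositions and the isomorphism
criterion (Proposition~\ref{prop:crit}) come from \cite{LG09}. Splitting the generators
into parts of prime power order, and multiplying parts of largest order, appears in Le
Gall's quantum algorithm \cite{LG10}. That algorithm also avoids guessing $\gamma(G)$,
but it needs the derived subgroup and a long case analysis. The blocks of
Section~\ref{sec:conj} go back to Ranum \cite{Ranum}. That they determine conjugacy in
the coprime case was shown in \cite{LG09}, following Pomfret \cite{Pomfret}; see
\cite{Thevenaz,BQ,Skr2} for more general acting groups. Formula (\ref{eq:avg}) is the
classical averaging device from the proof of Maschke's theorem, and
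Lemma~\ref{lem:order} is a special case of a theorem of Horo\v{s}evski\u{\i}
\cite{Hor}. Conjugacy could also be tested with the general module isomorphism algorithm
of Cioc\u{a}nea-Teodorescu \cite{CT}, which we do not need.

\section{Preliminaries}\label{sec:prelim}

All groups are finite. We write $e$ for the identity, $\abs g$ for the order of $g$, and
$[g,h]=ghg^{-1}h^{-1}$. A $p$-element is an element whose order is a power of the prime
$p$; this includes $e$. A basis of an abelian group $A$ is a list $(a_1,\ldots,a_t)$ of
nontrivial elements of prime power order, sorted by order, such that
$A=\gen{a_1}\times\cdots\times\gen{a_t}$. Two abelian groups are isomorphic exactly when
their bases have the same list of orders.

If $(A,y)$ is a decomposition of $G$ and $m=\abs y$, then $G/A$ is cyclic of order $m$.
Hence $A$ contains every commutator and every $m$-th power, and $A$ is the set of
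elements of $G$ of order coprime with $m$.

We use the black-box model \cite{BSz} with the conventions of \cite{LG09}. Each element
is encoded by a unique string, and multiplying, inverting and comparing strings have
unit cost. A group $G$ is given by generators $g_1,\ldots,g_s$ with $s=O(\log\abs G)$,
and its order is not given. An isomorphism is specified by the images of these
generators. We write $\tilde O(\sqrt N)$ for $O(\sqrt N(\log N)^c)$ with $c$ constant.
Trial division factors an integer $N$ within this time.

The two imported results are the following.

\begin{theorem}[\cite{BS}]\label{thm:basis}
Given $\ell$ generators of an abelian black-box group $K$, a basis of $K$ and the orders
of its elements can be computed deterministically in time
$\sqrt{\abs K}\,(\ell+\log\abs K)^{O(1)}$.
\end{theorem}

Taking $K=\gen g$, this also computes the order of an element $g$ of any black-box group.

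\begin{theorem}[rational canonical form, see \cite{Storjohann}]\label{thm:rcf}
Given $d\times d$ matrices $U$ and $V$ over $\F_p$, one can find an invertible matrix
$T$ with $TU=VT$, or decide that there is none, deterministically in time
$(d\log p)^{O(1)}$.
\end{theorem}

To pass from strings to coordinates we use Shanks' baby-step/giant-step method
\cite{Shanks} in the following form.

\begin{lemma}\label{lem:bsgs}
Let $K=\gen{x_1}\cdots\gen{x_t}$ be a black-box group, where $t=O(\log\abs K)$ and the
orders $n_i=\abs{x_i}$ are known and have product $\abs K$. Any given $g\in K$ can be
written as $x_1^{c_1}\cdots x_t^{c_t}$ in time $\tilde O(\sqrt{\abs K})$.
\end{lemma}

\begin{proof}
We may assume $\rho=\sqrt{\abs K}>1$. Take the least $j$ with $n_1\cdots n_j\ge\rho$,
and put $u=n_1\cdots n_{j-1}$ and $c=\lceil\rho/u\rceil$. Then $K=XY$, where
\[
X=\gen{x_1}\cdots\gen{x_{j-1}}\,\{x_j^i\mid 0\le i<c\},\qquad
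Y=\{x_j^{ci}\mid 0\le i<n_j/c\}\,\gen{x_{j+1}}\cdots\gen{x_t}.
\]
We have $\abs X\le uc\le2\rho$ and $\abs Y\le\abs K/(uc)+\abs K/(un_j)\le2\rho$. List
both sets with their exponents, sort $X$, and look for $h\in Y$ with $gh^{-1}\in X$.
\end{proof}

\section{Finding a Standard Decomposition}\label{sec:dec}

The minimality of $\gamma(G)$ is used through one observation.

\begin{lemma}\label{lem:central}
Let $G$ be in $\Sp$ and let $p$ be a prime dividing $\gamma(G)$. Then no Sylow
$p$-subgroup of $G$ is central.
\end{lemma}

\begin{proof}
Let $(A,y)$ be a standard decomposition. A central Sylow $p$-subgroup $P$ would be the
only Sylow $p$-subgroup, and so would lie in $\gen y$. Then $(AP,y^{\abs P})$ would be a
decomposition with $\abs{y^{\abs P}}<\gamma(G)$.
\end{proof}

\noindent{\bf Procedure} \textsc{Split}\\
\textsc{input:} generators $g_1,\ldots,g_s$ of a group $G$ in $\Sp$\\
\textsc{output:} an element $y$ and a basis of an abelian subgroup $N$
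\begin{enumerate}\setlength{\itemsep}{0pt}
\item Let $S$ be the set of elements $g_i^{\abs{g_i}/q}$, where $1\le i\le s$ and $q$
runs over the prime powers in the factorization of $\abs{g_i}$. For each prime $p$ that
occurs, choose a $p$-element $y_p\in S$ of largest order.
\item Let $\pi$ be the set of those $p$ for which some $[y_p,g_i]$ is not a $p$-element.
\item Put $m=\prod_{p\in\pi}\abs{y_p}$, $\;w=\prod_{p\in\pi}y_p$ (in any order), and
$y=w^{\abs w/m}$.
\item Start with $N=\gen{g_i^m,[g_i,y]\mid 1\le i\le s}$. Replace $N$ by
$\gen{N,yNy^{-1}}$ until $\abs N$ stops growing, computing a basis of $N$ each time.
\end{enumerate}

\begin{theorem}\label{thm:dec}
Procedure \textsc{Split} computes a standard decomposition $(N,y)$ of $G$ in time
$\tilde O(\sqrt{\abs G})$.
\end{theorem}

\begin{proof}
Fix a standard decomposition $(A,y_0)$, and note that $S$ generates $G$. We first show
that $\pi$ is the set of prime divisors of $\gamma(G)$.

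Suppose that $p$ does not divide $\gamma(G)$. Then $y_p\in A$. Each $[y_p,g_i]$ is the
product of the $p$-elements $y_p$ and $g_iy_p^{-1}g_i^{-1}$ of the abelian group $A$,
and so is a $p$-element. Thus $p\notin\pi$.

Suppose that $p$ divides $\gamma(G)$. Since $p$ does not divide $\abs A$, a $p$-element
has the same order as its image in $G/A$. The images of the $p$-elements of $S$ generate
the Sylow $p$-subgroup of $G/A$. This is a cyclic $p$-group, so an image of largest
order, namely $y_pA$, generates it alone. Hence $\gen{y_p}$ is a Sylow $p$-subgroup of
$G$, and by Lemma~\ref{lem:central} some $[y_p,g_i]$ is nontrivial. This commutator lies
in $A$, so it is not a $p$-element. Thus $p\in\pi$.

It follows that $m=\gamma(G)$ and that $wA$ generates $G/A$. So $m$ divides $\abs w$,
and $y$ has order $m$. By coprimality $A\cap\gen y=\{e\}$, and therefore $(A,y)$ is a
standard decomposition.

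Throughout Step 4 we have $N\le A$, so $N$ is abelian. The final $N$ is normalized by
$A$ and by $y$, hence is normal in $G$. The image of $y$ in $G/N$ commutes with the
images of all the $g_i$, so $G/N$ is abelian. As $G/N$ is generated by elements of order
dividing $m$, the exponent of $A/N$ divides $m$. But $\abs A$ is coprime with $m$, so
$N=A$.

Every round of Step 4 except the last at least doubles $\abs N$. The procedure thus
consists of $(\log\abs G)^{O(1)}$ group operations, factorizations of integers at most
$\abs G$, and calls to Theorem~\ref{thm:basis} on $O(\log\abs G)$ generators.
\end{proof}

\noindent{\bf Remark.}
The iteration in Step 4 is needed. The affine group of $\F_{2^d}$, for $d\ge2$, is in
$\Sp$ and has two generators, whereas $A=G'$ requires $d$ generators. For the same
reason, the $O(s^3)$ conjugates of commutators used to generate $G'$ in the arXiv
version of \cite{LG09} should be closed under conjugation.

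\section{Testing Conjugacy by Averaging}\label{sec:conj}

In this section $A$ is an abelian group, written additively, with a basis
$(a_1,\ldots,a_t)$ of orders $q_1,\ldots,q_t$. An endomorphism $f$ is stored as the
integer matrix $(f_{ij})$ given by $f(a_j)=\sum_if_{ij}a_i$, with row $i$ reduced modulo
$q_i$. Sums and compositions then take time $(\log\abs A)^{O(1)}$.

\subsection{The blocks of an endomorphism}

\begin{definition}
Let $q$ be one of the $q_i$, and let $p$ be the prime dividing $q$. The block $[f]_q$ is
the square matrix over $\F_p$ formed by the entries $f_{ij}\bmod p$ with $q_i=q_j=q$.
\end{definition}

\begin{lemma}\label{lem:blocks}
Each map $f\mapsto[f]_q$ is a ring homomorphism, and $f$ is an automorphism if and only
if all its blocks are invertible.
\end{lemma}

\begin{proof}
Fix a prime $p$. The elements $u_j=(q_j/p)a_j$ with $p\mid q_j$ form a basis of the
$\F_p$-space $\{a\in A\mid pa=0\}$, which $f$ maps into itself. In
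$f(u_j)=\sum_i(q_j/p)f_{ij}a_i$, a term with $p\mid q_i$ vanishes if $q_i<q_j$, and
equals $f_{ij}u_i$ if $q_i=q_j$. So $f$ acts on this space by a block triangular matrix
whose diagonal blocks are the $[f]_q$ with $p\mid q$. This gives the first claim. It
also gives the second, because $f$ is bijective exactly when its kernel has no element
of prime order.
\end{proof}

\subsection{The conjugating automorphism}

\begin{proposition}\label{prop:avg}
Let $\sigma$ and $\tau$ be automorphisms of $A$ with $\sigma^r=\tau^r=1$, where $r\ge1$
is coprime with $\abs A$. Then $\sigma$ and $\tau$ are conjugate in $\mathrm{Aut}(A)$ if
and only if $[\sigma]_q$ and $[\tau]_q$ are similar for every $q$. This can be decided
in time $(\log\abs A)^{O(1)}$, and an automorphism $\psi$ with $\psi\sigma=\tau\psi$ can
then be found in time $r(\log\abs A)^{O(1)}$.
\end{proposition}

\begin{proof}
Conjugate automorphisms have similar blocks by Lemma~\ref{lem:blocks}. Conversely,
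suppose that $T_q[\sigma]_q=[\tau]_qT_q$ with $T_q$ invertible, for every $q$. Lift the
$T_q$ to integer matrices and let $T$ be the block diagonal matrix they form. It sends
each $a_j$ to a combination of basis elements of order $q_j$, so it defines an
endomorphism of $A$, and $[T]_q=T_q$. Put
\begin{equation}\label{eq:avg}
\psi=\sum_{j=0}^{r-1}\tau^{j}\,T\,\sigma^{-j}.
\end{equation}
Composing with $\tau$ on the left and $\sigma^{-1}$ on the right permutes the terms
cyclically, so $\tau\psi=\psi\sigma$. By Lemma~\ref{lem:blocks}, every term has block
$[\tau]_q^{\,j}\,T_q\,[\sigma]_q^{-j}=T_q$. Hence $[\psi]_q=rT_q$, which is invertible
since $r$ is coprime with $q$, and $\psi$ is an automorphism. The time bounds follow
from Theorem~\ref{thm:rcf} and formula (\ref{eq:avg}).
\end{proof}

\noindent{\bf Example 4.1.}
On $A=\Int_3\times\Int_9$ the involutions
$\sigma=\left(\begin{smallmatrix}1&0\\0&8\end{smallmatrix}\right)$ and
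$\tau=\left(\begin{smallmatrix}1&1\\3&5\end{smallmatrix}\right)$ both have blocks $(1)$
and $(2)$, so we can take $T=1$. Formula (\ref{eq:avg}) gives
$\psi=1+\tau\sigma^{-1}=\left(\begin{smallmatrix}2&2\\3&5\end{smallmatrix}\right)$, and
indeed
$\psi\sigma=\tau\psi=\left(\begin{smallmatrix}2&1\\3&4\end{smallmatrix}\right)$.
\vspace{3mm}

The next lemma serves only to remove $\gamma$ from the running time.

\begin{lemma}\label{lem:order}
An automorphism $\sigma$ of $A$ of order coprime with $\abs A$ has order at most
$\abs A$.
\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem, the powers of an invertible $d\times d$ matrix over
$\F_p$ lie in a space of dimension at most $d$, so its order is at most $p^d$. The
product $\ell$ of the orders of the blocks of $\sigma$ is therefore at most $\abs A$.
Now $\sigma^\ell$ has the same blocks as the identity. By Proposition~\ref{prop:avg} it
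is conjugate to the identity, that is, $\sigma^\ell=1$.
\end{proof}

\section{The Isomorphism Test}\label{sec:alg}

We begin with the criterion of \cite{LG09} and include its short proof.

\begin{proposition}\label{prop:crit}
Let $(A,y)$ and $(B,z)$ be standard decompositions of $G$ and $H$. Let $\sigma$ be
conjugation by $y$ on $A$, and $\tau$ conjugation by $z$ on $B$. Then $G\cong H$ if and
only if $y$ and $z$ have the same order $m$ and there are an integer $k$ coprime with
$m$ and an isomorphism $\psi:A\to B$ with $\psi\sigma=\tau^k\psi$. In that case
$\mu(ay^j)=\psi(a)z^{kj}$ defines an isomorphism $\mu:G\to H$.
\end{proposition}

\begin{proof}
Let $\phi:G\to H$ be an isomorphism. Then $\abs y=\gamma(G)=\gamma(H)=\abs z$. Also
$\phi(A)=B$, because these subgroups consist of the elements of order coprime with $m$.
Since $\phi(y)$ generates $H$ modulo $B$, it lies in $Bz^k$ for some $k$ coprime with
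$m$, and it acts on the abelian group $B$ as $\tau^k$. So the restriction of $\phi$ to
$A$ serves as $\psi$. Conversely, given $k$ and $\psi$, the map $\mu$ is a bijection. It
preserves products because $ay^i\cdot a'y^j=a\,\sigma^i(a')\,y^{i+j}$ in $G$ and
$bz^{ki}\cdot b'z^{kj}=b\,\tau^{ki}(b')\,z^{k(i+j)}$ in $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\beta(N)=\tilde O(\sqrt N)$ be a fixed increasing bound on the running time of
\textsc{Split} on groups of order $N$. Run the procedure on $G$ and on $H$, alternating
steps. The first run to finish reveals the order $N$ of its group. If the other run
needs more than $\beta(N)$ steps, its group is larger and we reject. The run on the
smaller group ends within $\beta(n)$ steps, so this stage takes time $O(\beta(n))$.

We now have standard decompositions $(A,y)$ and $(B,z)$, with bases of $A$ and $B$. We
reject unless $\abs y=\abs z$ and the bases have the same list of orders. Put
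$m=\abs y$, so that $n=m\abs A$. Using Lemma~\ref{lem:bsgs}, express the conjugates by
$y$ and by $z$ of the basis elements in the two bases. This gives the matrices of
$\sigma$ and $\tau$, which we regard as automorphisms of $A$ by identifying the bases.

Let $r$ be the order of $\sigma$. It divides $m$, and it is at most $\abs A$ by
Lemma~\ref{lem:order}. Hence
\[
r\le\sqrt{m\abs A}=\sqrt n,
\]
and the same holds for the order of $\tau$. We find both orders by listing powers, and
reject if they differ, as Proposition~\ref{prop:crit} allows. Every prime $p$ dividing
$m$ divides $r$: otherwise the Sylow $p$-subgroup of $\gen y$ would commute with $A$ and
be central in $G$, contrary to Lemma~\ref{lem:central}. Thus an integer is coprime with
$m$ exactly when it is coprime with $r$, and in Proposition~\ref{prop:crit} it suffices
to consider $1\le k\le r$.

For each such $k$ coprime with $m$, we use Proposition~\ref{prop:avg} to decide whether
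$\sigma$ and $\tau^k$ are conjugate. If no $k$ succeeds, then $G\not\cong H$. At the
first success we compute $\psi$ by formula (\ref{eq:avg}) with $\tau^k$ in place of
$\tau$, and Proposition~\ref{prop:crit} gives an isomorphism $\mu$. The at most $r$
tests and the single sum together take time $r(\log n)^{O(1)}=\tilde O(\sqrt n)$.
Finally, Lemma~\ref{lem:bsgs}, applied to the basis of $A$ followed by $y$, writes each
input generator of $G$ in the form $ay^j$ with $a$ in coordinates. This gives its image
under $\mu$, again in time $\tilde O(\sqrt n)$.
\end{proof}

\noindent{\bf Remark.}
For the bound of \cite{LG09} alone, Lemma~\ref{lem:order} and the third paragraph of
this proof can be skipped. Taking $r=m$ in the last paragraph already gives running time
$(\sqrt n+\gamma)(\log n)^{O(1)}$.

\end{document}
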